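# The exact error in Dong's formula for chromatic and order polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong proved that a certain sum over the vertex orderings of a labelled graph $G$ equals $(-1)^n\chi(G,-x)$ if and only if $G$ has no "bad triple". We determine the difference for every graph, and for every pairwise rule that is correct on two vertices. The difference is an explicit positive sum, which solves Dong's problem of interpreting its coefficients. We also prove a sharp lower bound: the difference dominates the unsigned chromatic polynomial of the graph obtained by contracting any bad triple. For Dong's rule this holds coefficientwise in powers of $x$, and for symmetric functions in the power-sum basis. Finally, we extend Dong's positivity theorem to every ordering of the facets of a Cohen–Macaulay complex.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $V=[n]$ and $n\ge3$. For a graph $H$ put $\bar\chi(H,x)=(-1)^{|V(H)|}\chi(H,-x)$.

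A *pair rule* for $G$ is a $\{0,1\}$-valued function $\delta$ on ordered pairs of distinct vertices such that $\delta(u,v)+\delta(v,u)$ is $2$ on edges and $1$ on non-edges. For an ordering $\pi=(\pi_1,\dots,\pi_n)$ of $V$, let $A_\delta(\pi)=\{i:\delta(\pi_i,\pi_{i+1})=1\}$. Define the error
$$\mathcal E_\delta(G,x)=\sum_{\pi}\binom{x+|A_\delta(\pi)|}{n}-\bar\chi(G,x).$$
Pair rules are exactly the $\{0,1\}$-valued rules whose error vanishes on all two-vertex induced subgraphs. *Dong's rule* sets $\delta(u,v)=1$ if and only if $u<v$ or $uv\in E$.

A triple $W\subseteq V$ is *bad* if it spans at most one edge and can be written $\{u,v,w\}$ with $\delta(u,v)=\delta(v,w)=\delta(w,u)=1$. Its weight $\varepsilon(W)$ is $1$ if it spans an edge and $2$ otherwise. For Dong's rule, the bad triples form his set $\mathcal W(G)$ of triples $a<b<c$ whose only edge is $ac$. We write $G/W$ for the simple graph obtained by identifying the three vertices of $W$.

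Let $\mathcal C$ be the set of nonnegative integer combinations of $\binom{x+j}{n-2}$ for $0\le j\le n-3$.

### 1.1 Previous results

For his rule, Dong [6, Theorem 1.1 and §4] proved that $\mathcal E_\delta\in\mathcal C$, and that $\mathcal E_\delta=0$ if and only if $\mathcal W(G)=\emptyset$. He deduced this from the analogous theorem for order polynomials [6, Theorem 1.4]. He interpreted the coefficients $d_j$ of that error in a special case and posed the general case as Problem 5.2. He also asked what happens for other rules [6, §5.1].

The case of zero error is well understood. Having no bad triple means that the non-edges, directed by $\delta$, form a partial order with incomparability graph $G$. In that case the identity lifts to chromatic symmetric functions (Chow [2, 3]) and to their $q$-analogues (Shareshian and Wachs [16]). Mitrović and Stojadinović [14] give a noncommutative version and equate the power-sum coefficients of the two sides.

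For general graphs, Chung and Graham [4] have an exact expansion that uses a different, non-pairwise statistic. Grinberg and Stanley [8] proved that the symmetric function behind our sum over $\pi$, the Rédei–Berge function, is power-sum positive. These results do not describe or bound a nonzero error. To my knowledge, Dong's theorems are the best previous results on it.

### 1.2 New results

A *labelling* is a bijection $\ell:V\to[n]$. Given $\ell$ and a tournament $T$ on $V$, a *cyclic peak* is a pair $(\pi,i)$, with $2\le i\le n-1$, such that

- $\{\pi_{i-1},\pi_i,\pi_{i+1}\}$ spans a directed triangle of $T$, and
- $\pi_i$ has the largest label of the three.

To a cyclic peak we attach a set $S(\pi,i)\subseteq[n-1]\setminus\{i-1,i\}$. If $\pi_j$ and $\pi_{j+1}$ both have smaller labels than $\pi_i$, then $j$ belongs to this set when $\pi_j\to\pi_{j+1}$ in $T$. Otherwise $j$ belongs to it when $\ell(\pi_j)<\ell(\pi_{j+1})$.

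For each acyclic orientation $O$ of $G$, fix any labelling $\ell_O$ that increases along arcs. Let $T_O$ be the tournament that follows $O$ on edges and has $u\to v$ on a non-edge when $\delta(u,v)=1$. An ordering $\pi$ determines an orientation $O(\pi)$, directed from earlier to later vertices. A *cyclic peak of $(G,\delta)$* is a cyclic peak $(\pi,i)$ for $T_{O(\pi)}$ and $\ell_{O(\pi)}$.

**Theorem A.** *Let $\delta$ be any pair rule for any graph $G$.*

*(i) Summing over the cyclic peaks of $(G,\delta)$,*
$$\mathcal E_\delta(G,x)=\sum_{(\pi,i)}\binom{x+|S(\pi,i)|}{n-2}.$$
*The number of terms is $(n-2)!\sum_{W\text{ bad}}\varepsilon(W)$.*

*(ii) For every bad triple $W$,*
$$\mathcal E_\delta(G,x)-\varepsilon(W)\,\bar\chi(G/W,x)\in\mathcal C.$$
*This difference is zero if and only if $W$ is the only bad triple.*

Part (i) contains Dong's main theorem. For his rule we can also compare ordinary coefficients, which membership in $\mathcal C$ does not allow.

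Let $F_S=\sum x_{i_1}\cdots x_{i_n}$, summed over $i_1\le\dots\le i_n$ with $i_j<i_{j+1}$ for $j\in S$. Let $X_G$ be the chromatic symmetric function [18]. Define $X_{G/W}$ in the same way, except that the merged vertex contributes $x_i^3$ when it has colour $i$. Let $\omega$ be the usual involution on symmetric functions.

**Theorem B.** *Let $\delta$ be Dong's rule, and let $U=\sum_\pi F_{[n-1]\setminus A_\delta(\pi)}$.*

*(i) The function $U-\omega X_G$ has nonnegative coefficients in the power-sum basis. So does $U-\omega X_G-\omega X_{G/W}$ for each $W\in\mathcal W(G)$.*

*(ii) The polynomial $\mathcal E_\delta(G,x)$ has nonnegative coefficients in powers of $x$. So does $\mathcal E_\delta(G,x)-\bar\chi(G/W,x)$ for each $W\in\mathcal W(G)$.*

*(iii) If $G$ is connected and $\mathcal W(G)\neq\emptyset$, then*
$$[x^k]\,\mathcal E_\delta(G,x)\ge\binom{n-3}{k-1}\qquad(1\le k\le n-2).$$
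*For every $n\ge4$, some connected graph attains all these bounds.*

Dong deduces $\mathcal W(G)=\emptyset$ from the equality of two polynomials. By Theorem B, equality at any one positive real number suffices. If $G$ is connected, so does equality of any one of the coefficients of $x,\dots,x^{n-2}$.

Theorem A comes from an identity for labelled posets that records whole ascent sets. Let $L(P)$ be the set of linear extensions of a poset $P$ on $V$. Put
$$A_T(\pi)=\{j:\pi_j\to\pi_{j+1}\text{ in }T\},\qquad A_\ell(\pi)=\{j:\ell(\pi_j)<\ell(\pi_{j+1})\}.$$
Say that $T$ *agrees with* $\ell$ on a pair if its arc points to the larger label. For a function $f$ from subsets of $[n-1]$ to an abelian group, and for $S$ disjoint from $\{i-1,i\}$, put
$$\nabla_if(S)=f(S\cup\{i-1,i\})-f(S\cup\{i-1\})-f(S\cup\{i\})+f(S).$$

**Theorem C.** *Let $\ell$ be any labelling of $P$, and let $T$ be any tournament that agrees with $\ell$ on the cover pairs of $P$. Then, for every $f$,*
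$$\sum_{\pi\in L(P)}f(A_T(\pi))-\sum_{\pi\in L(P)}f(A_\ell(\pi))=\sum_{(\pi,i)}\nabla_if(S(\pi,i)),$$
*where the last sum is over the cyclic peaks with $\pi\in L(P)$.*

Our last theorem shows that Dong's positivity needs neither a poset nor a pairwise rule. Let $\Delta$ be a simplicial complex whose facets all have $d\ge2$ vertices. Its $h$-polynomial is $h_\Delta(z)=\sum_{\tau\in\Delta}z^{|\tau|}(1-z)^{d-|\tau|}$.

**Theorem D.** *Suppose $\Delta$ is Cohen–Macaulay over an infinite field. Let $\sigma_1,\dots,\sigma_s$ be any ordering of its facets, and put*
$$R_j=\{v\in\sigma_j:\ \sigma_j\setminus\{v\}\subseteq\sigma_i\text{ for some }i<j\}.$$
*Then*
$$\sum_j z^{|R_j|}-h_\Delta(z)=(1-z)^2D(z),$$
*where $D$ is a polynomial with nonnegative integer coefficients. Moreover, $D=0$ if and only if the ordering is a shelling.*

Section 5 applies this to chromatic polynomials.

## 2. The identity for labelled posets

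Like Dong, we change the comparisons at one vertex at a time. The new ingredient is a local identity in noncommuting variables.

**Proof of Theorem C.** Identify each vertex with its label. Encode a subset of $[n-1]$ as a word of length $n-1$ in noncommuting letters, with $\mathbf a$ at its elements and $\mathbf b$ elsewhere. By linearity it suffices to treat the case where $f$ is this encoding. Put $\mathbf c=\mathbf a-\mathbf b$. Then $\nabla_if(S)$ is the word of $S$ with positions $i-1,i$ replaced by $\mathbf c^2$.

Let $T_k$ be the tournament that equals $T$ on pairs inside $[k]$ and agrees with $\ell$ on all other pairs. Then $T_n=T$ and $A_{T_1}=A_\ell$. Fix $k\ge2$. We compare $T_k$ with $T_{k-1}$, which differ only on pairs containing $k$.

Suppose $\pi$ is obtained from $y_1\cdots y_{n-1}$ by inserting $k$ after the first $j$ entries. The sequence $y$ has the same ascent word $w=w_1\cdots w_{n-2}$ in both tournaments. Put
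$$Z_r=w_1\cdots w_{r-1}\,\mathbf c\,w_r\cdots w_{n-2}\qquad(1\le r\le n-1).$$

Work in either tournament. Let $e_r=1$ if $k\to y_r$, and $e_r=0$ otherwise. For $1\le j\le n-2$, the ascent word of $\pi$ is
$$w_{<j}\,(\mathbf a-e_j\mathbf c)(\mathbf b+e_{j+1}\mathbf c)\,w_{>j}.$$
Write $w_j=\mathbf b+t\mathbf c$, so that $t=1$ exactly when $y_j\to y_{j+1}$. Since $\mathbf{ac}=w_j\mathbf c+(1-t)\mathbf c^2$ and $\mathbf{cb}=\mathbf cw_j-t\mathbf c^2$, this word equals
$$w_{<j}\,\mathbf{ab}\,w_{>j}+e_{j+1}Z_{j+1}-e_jZ_j+\gamma\,w_{<j}\,\mathbf c^2\,w_{>j},\tag{1}$$
where $\gamma=e_{j+1}(1-t)+e_jt-e_je_{j+1}$.

We have $\gamma=0$ if $e_j=e_{j+1}$, while $\gamma=1-t$ if $(e_j,e_{j+1})=(0,1)$ and $\gamma=t$ if $(e_j,e_{j+1})=(1,0)$. Thus $\gamma$ is $1$ if $\{y_j,k,y_{j+1}\}$ spans a directed triangle, and $0$ otherwise.

For $j=0$ the ascent word is $\mathbf bw+e_1Z_1$. For $j=n-1$ it is $w\mathbf a-e_{n-1}Z_{n-1}$.

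Every directed triangle of $T_k$ lies inside $[k]$, since otherwise its largest vertex would receive two arcs. Likewise, no directed triangle of $T_{k-1}$ contains $k$. Subtracting the two expressions therefore gives
$$f(A_{T_k}(\pi))-f(A_{T_{k-1}}(\pi))=m_{j+1}Z_{j+1}-m_jZ_j+\Gamma.\tag{2}$$
Here $m_r$ is $1$ if $y_r<k$ and $k\to y_r$ in $T$, and is $0$ otherwise. Terms with index $0$ or $n$ are omitted. The term $\Gamma$ is $\nabla_{j+1}f(S(\pi,j+1))$ if $(\pi,j+1)$ is a cyclic peak, and is $0$ otherwise.

Sum (2) over $L(P)$. If $m_r=1$, then $T$ disagrees with $\ell$ on $\{k,y_r\}$, so this is not a cover pair. Hence, when these two entries are adjacent in a linear extension, swapping them gives another linear extension. The swap preserves $y$ and pairs each term $+Z_r$ with a term $-Z_r$. Only the cyclic peaks with middle entry $k$ remain. Summing over $k$ proves the theorem. $\square$

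We use two theorems of Stanley. Let $\Omega(P,\ell,m)$ count the maps $\kappa:V\to[m]$ such that $\kappa(u)\le\kappa(v)$ for each cover $u\lessdot v$, with strict inequality if $\ell(u)>\ell(v)$. When $\ell$ is order-preserving, this is the order polynomial $\Omega(P,m)$. We identify an acyclic orientation with the poset it generates. Then, by [20, §3.15] and [17],
$$\Omega(P,\ell,x)=\sum_{\pi\in L(P)}\binom{x+|A_\ell(\pi)|}{n},\qquad \bar\chi(G,x)=\sum_{O\text{ acyclic}}\Omega(O,x).\tag{3}$$

Put $\Psi_T(P,x)=\sum_{\pi\in L(P)}\binom{x+|A_T(\pi)|}{n}$. For $f(S)=\binom{x+|S|}{n}$, Pascal's rule gives $\nabla_if(S)=\binom{x+|S|}{n-2}$. So, under the hypothesis of Theorem C,
$$\Psi_T(P,x)-\Omega(P,\ell,x)=\sum_{(\pi,i)}\binom{x+|S(\pi,i)|}{n-2}\in\mathcal C.\tag{4}$$

**Corollary 1 (Dong's Problem 5.2).** *Take an acyclic digraph on $[n]$, with poset $P$. Complete it to a tournament $T$ by directing each missing pair towards the larger integer, and fix an order-preserving labelling $\ell$ of $P$. Then the coefficient $d_j$ of [6, Theorem 1.4] is the number of cyclic peaks $(\pi,i)$ with $\pi\in L(P)$ and $|S(\pi,i)|=j$.*

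*Proof.* On $L(P)$, Dong's statistic is $|A_T(\pi)|$. His coefficients are therefore defined by $\Psi_T(P,x)-\Omega(P,x)=\sum_j d_j\binom{x+j}{n-2}$. Apply (4). $\square$

## 3. Proof of Theorem A

**Part (i).** The sets $L(O)$ partition the orderings of $V$, and $A_\delta(\pi)=A_{T_O}(\pi)$ for $\pi\in L(O)$. Every cover of $O$ is an arc of $O$, so $T_O$ agrees with $\ell_O$ on covers. Summing (4) over $O$ and using (3) gives the formula.

We now count the terms. If a directed triangle of $T_O$ contains two edges of $G$, they form a path $u\to v\to w$ in $O$. Then $v$ lies between $u$ and $w$ in every linear extension, and $\ell_O(v)<\ell_O(w)$. Such a triangle gives no cyclic peak. So the triple of every cyclic peak is bad.

Fix a bad triple $W$. Fix also one of the $(n-2)!$ arrangements of the other vertices together with a single block $W$.

- Suppose $W$ spans no edge. Its six internal orders give the same orientation $O$. Exactly two of them have the largest label in the middle.
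- Suppose $W=\{u,v,w\}$ has the edge $uv$, with $\delta(v,w)=\delta(w,u)=1$. We get a directed triangle exactly when $u$ precedes $v$. The three internal orders $wuv$, $uwv$, $uvw$ give the same $O$. The largest label belongs to $v$ or $w$, so exactly one of these orders has it in the middle.

In both cases there are $\varepsilon(W)$ cyclic peaks, as required.

**Part (ii).** Each acyclic orientation $O'$ of $G/W$ lifts to an acyclic orientation $O$ of $G$. If $W$ spans an edge, we direct it so that $W$ is a directed triangle of $T_O$. Distinct orientations have distinct lifts. We claim that
$$\Psi_{T_O}(O,x)-\Omega(O,x)-\varepsilon(W)\,\Omega(O',x)\in\mathcal C.\tag{5}$$

Fix a linear extension $\lambda$ of $O'$. Let $\rho=(\rho_1,\rho_2,\rho_3)$ range over the orderings of $W$ that respect the arc of $O$ inside $W$, if there is one. Let $P_\rho$ be generated by $O$ and the chain $\rho$. Substituting $\rho$ for the merged vertex in $\lambda$ shows that $P_\rho$ is a poset in which $\rho_1\lessdot\rho_2\lessdot\rho_3$. Its other covers are arcs of $O$ not inside $W$. The sets $L(P_\rho)$ partition $L(O)$.

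Choose an ordering of $W$ that respects the two arcs of $T_O$ on $\{\rho_1,\rho_2\}$ and $\{\rho_2,\rho_3\}$. This is possible because those arcs form no cycle. Substitute this ordering into $\lambda$, and let $\ell_\rho$ label the vertices by position. Then $T_O$ agrees with $\ell_\rho$ on all covers of $P_\rho$. By (4),
$$\Psi_{T_O}(O,x)-\sum_\rho\Omega(P_\rho,\ell_\rho,x)\in\mathcal C.$$

The number $\Omega(P_\rho,\ell_\rho,m)$ counts maps $\kappa:V\to[m]$ that increase weakly along $O$ and along $\rho$, and strictly at each step of $\rho$ that goes against $T_O$. Fix a map $\kappa$ that increases weakly along $O$.

- If $\kappa$ is not constant on $W$, exactly one $\rho$ counts it. This $\rho$ sorts $W$ by $\kappa$ and orders a tied pair along $T_O$.
- If $\kappa$ is constant on $W$, then $\rho$ counts it exactly when $\rho$ is a directed path in the triangle. There are three such paths. When $W$ spans an edge, one of them violates the arc of $O$ and is excluded. So $\kappa$ is counted $1+\varepsilon(W)$ times.

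There are $\Omega(O',m)$ maps of the second kind. Hence
$$\sum_\rho\Omega(P_\rho,\ell_\rho,x)=\Omega(O,x)+\varepsilon(W)\,\Omega(O',x),$$
which proves (5).

Sum (5) over all lifts, and add (4) for the remaining acyclic orientations of $G$. By (3), this gives $\mathcal E_\delta-\varepsilon(W)\bar\chi(G/W,x)\in\mathcal C$.

By part (i), the coefficient of $x^{n-2}$ in this difference is the total weight of the bad triples other than $W$. An element of $\mathcal C$ is zero exactly when that coefficient is zero. $\square$

The exact formula also has a quasisymmetric form. Let $\operatorname{asc}(O)$ count the arcs $u\to v$ of $O$ with $u<v$. The Shareshian–Wachs function $X_G(\mathbf x;q)$ is the generating function of proper colourings weighted by $q^{\operatorname{asc}(O)}$, where $O$ directs each edge towards its larger colour.

**Corollary 2.** *For every graph and every pair rule, with $F(S)=F_S$,*
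$$\sum_\pi q^{\operatorname{asc}(O(\pi))}F_{A_\delta(\pi)}-X_G(\mathbf x;q)=\sum_{(\pi,i)}q^{\operatorname{asc}(O(\pi))}\,\nabla_iF(S(\pi,i)).$$

*Proof.* Given a colouring with orientation $O$, sort the vertices by colour, breaking ties by decreasing $\ell_O$. This shows that such colourings have generating function $\sum_{\pi\in L(O)}F_{A_{\ell_O}(\pi)}$. Apply Theorem C to each $O$. $\square$

## 4. Proof of Theorem B

### 4.1 Reduction to cyclic orders

Call a cyclic order of a nonempty set $B\subseteq V$ *good* if $u<v$ or $uv\in E$ whenever $v$ immediately follows $u$. The cyclic order of a singleton counts as good. Let $N(B)$ be the number of good cyclic orders of $B$.

The function $U$ is the Rédei–Berge function of the acyclic digraph $\{(u,v):u>v,\ uv\notin E\}$. For this digraph, the theorem of Grinberg and Stanley [8, Theorem 1.31] states that
$$U=\sum_\Pi\prod_{B\in\Pi}N(B)\,p_{|B|},\tag{6}$$
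where $\Pi$ ranges over the set partitions of $V$.

Put $g(H)=[x]\,\bar\chi(H,x)$. This integer is positive when $H$ is connected and zero otherwise. Stanley's inclusion–exclusion expansion over edge sets [18, Theorem 2.5], grouped by connected components, gives
$$\omega X_G=\sum_\Pi\prod_{B\in\Pi}g(G[B])\,p_{|B|}.\tag{7}$$
The same expansion applies to $\omega X_{G/W}$. There one sums over partitions with a block $B\supseteq W$, and uses $g(G[B]/W)$ for that block. No sign appears, because $n$ and $n-2$ have the same parity.

Comparing these expansions term by term, Theorem B(i) follows from the next proposition.

**Proposition 3.** *We have $N(B)\ge g(G[B])$. If $W\in\mathcal W(G)$ and $W\subseteq B$, then*
$$N(B)\ge g(G[B])+g(G[B]/W).$$

Singletons are trivial. For the proof we replace $G$ by $G[B]$, so that $V=B$ is a set of at least two integers.

### 4.2 Regions and an extension lemma

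A *region* of a graph $H$ is a component of the complement in $\mathbb R^{V(H)}$ of the hyperplanes $y_u-y_v=k$, for $uv\in E(H)$ and $k\in\mathbb Z$. A region is determined by the integers $\lfloor y_u-y_v\rfloor$ on the edges. We use the following known count [15, Theorem 4.1]; see also [5, §§1–2] and [7, §3.2].

> If $H$ is connected, its regions form exactly $g(H)$ orbits under translation by $\mathbb Z^{V(H)}$.

Call a point *generic* if no two of its coordinates differ by an integer. Reading a generic point modulo $1$ gives a cyclic order.

If generic points $y,y'\in\mathbb R^V$ have the same cyclic order, then $y+m$ and $y'$ lie in the same region of the complete graph for some $m\in\mathbb Z^V$. To see this, add a constant to each point to make one chosen coordinate zero, and then reduce modulo $1$. This has two consequences.

**(F1)** Generic points in regions of $G$ from different orbits have different cyclic orders.

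**(F2)** If $G$ is connected, two generic points in the same region with different values of some $\lfloor y_u-y_v\rfloor$ have different cyclic orders.

For (F2), note that an integer translation preserving a region is constant along edges, and hence constant.

**Lemma 4.** *Let $y\in\mathbb R^V$ be generic, and let $V_0\subseteq V$ meet every component of $G$. Suppose $y$ induces a good cyclic order on $V_0$. Then the region of $y$ contains a generic point that equals $y$ on $V_0$ and has a good cyclic order on $V$.*

*Proof.* We use a periodic version of Rédei's insertion argument for tournaments. On $V\times\mathbb Z$, let $\prec$ be the strict partial order generated by the relations
$$(u,i)\prec(v,j)\quad\text{when } y_u+i<y_v+j \text{ and either } u=v \text{ or } uv\in E.$$
It is invariant under the shift $(u,i)\mapsto(u,i+1)$. Write $\bar p=u$ for $p=(u,i)$.

Given $V'\supseteq V_0$ and a generic $y'\in\mathbb R^{V'}$, place each $(u,i)\in V'\times\mathbb Z$ at the position $y'_u+i$ on the real line. Call $y'$ *admissible* if the following hold for all placed elements $p,q$:

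1. If $p\prec q$, then $p$ lies to the left of $q$.
2. If $q$ immediately follows $p$, then $p\prec q$ or $\bar p<\bar q$.

By hypothesis, the restriction of $y$ to $V_0$ is admissible. We show that an admissible point extends to any further vertex $u$.

Since $G$ has a path from $u$ to $V_0$, there are placed elements both below and above $(u,0)$ in $\prec$. By transitivity and condition 1, all those below lie to the left of all those above. Let $p_0$ be the rightmost element below, and $p_{r+1}$ the leftmost element above. Let $p_1,\dots,p_r$ be the placed elements between them, from left to right.

Take the least $j\in\{0,\dots,r\}$ such that $j=r$ or $u<\bar p_{j+1}$. Choose $y'_u$ strictly between the positions of $p_j$ and $p_{j+1}$. The extended point is generic. It satisfies condition 1 by the choice of $p_0$ and $p_{r+1}$ and by shift invariance.

Every old gap has length at most $1$, so it receives at most one new element. The new consecutive pairs are therefore the shifts of $(p_j,(u,0))$ and $((u,0),p_{j+1})$. The first satisfies condition 2 because $j=0$ or $\bar p_j<u$. The second satisfies it because $j=r$ or $u<\bar p_{j+1}$.

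Repeating this step gives an admissible $y'\in\mathbb R^V$. For an edge $uv$, the elements $(u,0)$ and $(v,k)$ are comparable for every $k$. So condition 1 puts $y'$ in the region of $y$.

Finally, suppose $q$ immediately follows $p$ and $p\prec q$. By condition 1 nothing lies between them in $\prec$, so this is a generating relation. Also $\bar p\ne\bar q$, since $|V|\ge2$. Hence $\bar p\bar q\in E$. Together with condition 2, this shows that the cyclic order of $y'$ is good. $\square$

### 4.3 Proof of Proposition 3

If $G$ is connected, apply Lemma 4 with $V_0$ a single vertex. It shows that every region yields a good cyclic order, so $N(V)\ge g(G)$ by (F1). If $G$ is disconnected, this inequality is trivial.

Now let $W=\{a<b<c\}\in\mathcal W(G)$. We may assume that $G/W$ is connected, since otherwise $g(G/W)=0$.

Choose representatives $Q$ of the $g(G/W)$ orbits of regions of $G/W$, and a generic point $z^Q$ in each. Write $z^Q_W$ for its coordinate at the merged vertex. For a sufficiently small $\eta>0$, define $y^Q\in\mathbb R^V$ by
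$$y^Q_c=z^Q_W-\eta,\qquad y^Q_b=z^Q_W,\qquad y^Q_a=z^Q_W+\eta,$$
keeping the other coordinates. These points have two properties.

**(P1)** If $m\in\mathbb Z^V$ is constant on $W$, and $y^Q+m$ and $y^{Q'}$ lie in the same region of $G$, then $Q=Q'$.

Indeed, $m$ descends to $G/W$. Each edge of $G/W$ comes from an edge of $G$, and the small perturbation does not change the floor on that edge. So $z^Q+m$ and $z^{Q'}$ lie in the same region.

**(P2)** The region of $y^Q$ contains two generic points with good cyclic orders, one with $\lfloor y_b-y_a\rfloor=-1$ and one with $\lfloor y_b-y_a\rfloor=0$.

To see this, move the $b$-coordinate to $z^Q_W-2\eta$ or to $z^Q_W+2\eta$. The point stays in its region, because $b$ is adjacent to neither $a$ nor $c$. In both cases the cyclic order on $W$ is $(a,b,c)$, which is good. Since $G/W$ is connected, $W$ meets every component of $G$. So Lemma 4 applies with $V_0=W$.

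*Case 1: $G$ is connected.* Choose representatives $R$ of the $g(G)$ orbits of regions of $G$, translated so that $0<y_a-y_c<1$ on each.

For each $Q$, choose $m^Q\in\mathbb Z^V$ such that $y^Q+m^Q$ lies in a representative $R$. Then $m^Q_a=m^Q_c$. Assign to $Q$ the pair $(R,j)$, where $j=m^Q_b-m^Q_a$.

If $Q$ and $Q'$ receive the same pair, then $m^Q-m^{Q'}$ is constant on $W$, so $Q=Q'$ by (P1). Let $J_R$ be the set of integers paired with $R$. It follows that $\sum_R|J_R|=g(G/W)$.

By (P2), every integer in $J_R\cup(J_R-1)$ occurs as $\lfloor y_b-y_a\rfloor$ at a generic point of $R$ with a good cyclic order. If $J_R\ne\emptyset$, then by (F2) the region $R$ yields at least $|J_R|+1$ good cyclic orders. If $J_R=\emptyset$, the same bound holds by the first paragraph. By (F1),
$$N(V)\ge\sum_R(1+|J_R|)=g(G)+g(G/W).$$

*Case 2: $G$ is disconnected.* Then $G$ has two components, one containing $a,c$ and the other containing $b$.

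Suppose $y^Q+m$ and $y^{Q'}$ lie in the same region, with $m\in\mathbb Z^V$. Then $m_a=m_c$. Adding an integer to $m$ on the component of $b$ does not change the region, so we may take $m$ constant on $W$. By (P1), $Q=Q'$.

Thus the regions of the points $y^Q$ lie in distinct orbits. By (P2) and (F1), $N(V)\ge g(G/W)$. This is the required bound, since $g(G)=0$. $\square$

### 4.4 Parts (ii) and (iii)

Set $m$ variables equal to $1$ and the rest to $0$. Then $F_S$ becomes $\binom{m+n-1-|S|}{n}$ and each $p_k$ becomes $m$. The functions $\omega X_G$ and $\omega X_{G/W}$ become $\bar\chi(G,m)$ and $\bar\chi(G/W,m)$. So (ii) follows from (i).

If $G$ is connected, then $G/W$ has a spanning tree with $n-3$ edges. Deleting $k-1$ of these edges gives $\binom{n-3}{k-1}$ distinct partitions into $k$ connected blocks. By the expansion (7), each contributes at least $1$ to $[x^k]\bar\chi(G/W,x)$. This proves the bound in (iii).

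For sharpness, take the graph with edges $\{1,3\}$, $\{2,4\}$, and $\{i,i+1\}$ for $3\le i<n$. Its only bad triple is $W=\{1,2,3\}$, and $G/W$ is a path. Theorem A(ii) gives $\mathcal E_\delta(G,x)=x(x+1)^{n-3}$. $\square$

Formula (6) uses the acyclicity of Dong's rule. I do not know whether Theorem B extends to all pair rules.

## 5. Arbitrary facet orderings

Theorem D implies that $\sum_j\varphi(|R_j|)\ge\sum_i h_i\varphi(i)$ for every convex $\varphi$, where $h_i=[z^i]h_\Delta$. The case $\varphi(r)=2^{d-r}$ is the counting argument of Kalai [12] and of Hachimori and Moriyama [10]. The case $\varphi(r)=\binom{d-r}{2}$ appears for simple polytopes in [11]. The filtration in the proof below is the Morse-type argument from graph cohomology, used by Guillemin and Zara [9] and Luo [13].

**Proof of Theorem D.** *Divisibility.* Let $t$ be the number of faces with $d-1$ vertices. Counting each at the first facet containing it gives $\sum_j(d-|R_j|)=t$. Also $h_\Delta(1)=s$ and $h_\Delta'(1)=ds-t$. So $\sum_jz^{|R_j|}$ and $h_\Delta(z)$ have the same value and derivative at $1$. Hence $D$ is an integer polynomial, of degree at most $d-2$.

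*Positivity.* Let $K$ be the field and $K[\Delta]$ the Stanley–Reisner ring. Choose distinct scalars $\lambda_v\in K$, and put $\theta_i=\sum_v\lambda_v^{i-1}x_v$ for $1\le i\le d$. By the Vandermonde determinant, these restrict to a basis of the linear forms on every facet. They therefore form a system of parameters [19, Chapter III, §2]. Since $\Delta$ is Cohen–Macaulay, $K[\Delta]$ is a free graded module over $K[\theta_1,\dots,\theta_d]$.

It follows that $M=K[\Delta]/(\theta_1,\dots,\theta_{d-2})$ is free over $\Theta=K[\theta_{d-1},\theta_d]$. Its Hilbert series is $h_\Delta(z)/(1-z)^2$, and its rank is $s$.

Let $M_j$ be the quotient of $M$ by the variables outside $\sigma_j$. Then $M_j\cong\Theta$. The variables of any two vertices of $\sigma_j$ are linearly independent in $M_j$. Indeed, setting both to zero leaves $d-2$ independent linear equations in $d-2$ variables, so they span the two-dimensional degree-one part of $M_j$.

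The map $M\to\bigoplus_jM_j$ is injective. To see this, note that $\prod_{v\in\sigma_j}x_v$ has nonzero image in $M_j$ and zero image in the other summands. So this map between free $\Theta$-modules of rank $s$ has full rank.

Let $I_j\subseteq M$ be the graded ideal of elements vanishing in $M_1,\dots,M_{j-1}$. Then $I_1=M$, $I_{s+1}=0$, and $I_j/I_{j+1}$ embeds in $M_j$.

If $v\in R_j$, the map $M\to M_j/(x_v)$ factors through some $M_i$ with $i<j$. So every element in the image of $I_j$ is divisible by $x_v$. These linear forms are pairwise coprime in $M_j$, so the image lies in the ideal generated by $\prod_{v\in R_j}x_v$. Adding Hilbert series gives the coefficientwise inequality
$$\frac{h_\Delta(z)}{(1-z)^2}\le\sum_j\frac{z^{|R_j|}}{(1-z)^2}.$$
Thus $D$ has nonnegative coefficients.

*Equality.* A face that first appears in $\sigma_j$ must contain $R_j$. The ordering is a shelling exactly when, conversely, every face between $R_j$ and $\sigma_j$ first appears in $\sigma_j$. This holds if and only if $\sum_j2^{d-|R_j|}$ equals the number of faces, which is $2^dh_\Delta(1/2)$. That condition says $D(1/2)=0$. By positivity, it is equivalent to $D=0$. $\square$

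For an acyclic orientation $O$, let $\Delta_O$ be the complex of chains of nonempty proper order ideals of $O$. Its facets correspond to the elements of $L(O)$ and have $n-1$ vertices. It is shellable, hence Cohen–Macaulay, and its $h$-polynomial is $\sum_{\pi\in L(O)}z^{n-1-|A_{\ell_O}(\pi)|}$; see [1] and [20, §3.13].

**Corollary 5.** *List the $n!$ orderings of $V$ in any way. Let $\alpha(\pi)$ count the indices $i$ such that either $\pi_i\pi_{i+1}\in E$, or swapping $\pi_i$ and $\pi_{i+1}$ gives an ordering later in the list. Then*
$$\sum_\pi\binom{x+\alpha(\pi)}{n}-\bar\chi(G,x)\in\mathcal C.$$
*The difference is zero if and only if the list induces a shelling of every $\Delta_O$. Every graph has such a list.*

*Proof.* Two facets of $\Delta_O$ share all but one vertex exactly when their linear extensions differ by swapping consecutive entries that are non-adjacent in $G$. So the facet of $\pi$ has $|R|=n-1-\alpha(\pi)$.

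Apply Theorem D, followed by the linear map $z^r\mapsto\binom{x+n-1-r}{n}$. This map sends $h_{\Delta_O}$ to $\Omega(O,x)$, and $(1-z)^2z^r$ to $\binom{x+n-3-r}{n-2}$. Summing over $O$ proves the first two claims. For the last, concatenate shellings of the complexes $\Delta_O$. $\square$

Dong's rule is the case of the lexicographic list.
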